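\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\CArcs}{CArcs}
\DeclareMathOperator{\Cycs}{Cycs}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{A telescoping proof of the power-sum formula for the Redei--Berge symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Grinberg and Stanley expanded the Redei--Berge symmetric
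function $U_D$ of a digraph $D$ in power sums. Their formula is a signed sum
over the permutations each of whose cycles lies in $D$ or in its complement.
We prove it by evaluating one finite sum in two ways, using the same
telescoping identity both times. The proof needs no inclusion--exclusion over
sets of arcs, no determinants and no deletion--contraction. It applies without
change to the multiparameter deformation of $U_D$. We also deduce the formulas
for tournaments and for digraphs without $2$-cycles. \medskip

\textbf{Keywords:} digraph, Redei--Berge symmetric function, power sum,
Hamiltonian path, telescoping sum.

\textbf{Mathematics Subject Classification 2020:} 05E05, 05A19, 05A05, 05C20.
\end{abstract}

\tableofcontents

\section{Definitions and the main theorems}

Our notation is that of Grinberg and Stanley \cite{GS}. We recall as much of it
as the statements require.

\subsection{Digraphs, listings and descents}

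Write $\PP=\{1,2,3,\ldots\}$ and $[m]=\{i\in\PP \mid i\le m\}$.

\begin{definition}
A \emph{digraph} $D=(V,A)$ consists of a finite set $V$ of \emph{vertices} and
a set $A\subseteq V\times V$ of \emph{arcs}; loops are permitted. Its
\emph{complement} is $\Dbar=(V,\ (V\times V)\setminus A)$.
\end{definition}

\begin{definition}
Let $D=(V,A)$ be a digraph and $n=|V|$. A \emph{$V$-listing} is an arrangement
$w=(w_1,\ldots,w_n)$ of all elements of $V$ in a row. Its \emph{descent set} is
\[
\Des(w,D)=\{j\in[n-1]\ \mid\ (w_j,w_{j+1})\in A\}.
\]
The empty set has one listing, the empty tuple.
\end{definition}

\subsection{The Redei--Berge symmetric function}

For $I\subseteq[n-1]$, Gessel's fundamental quasisymmetric function is
\[
L_{I,n}=\sum_{\substack{i_1\le i_2\le\cdots\le i_n\text{ in }\PP;\\
i_j<i_{j+1}\text{ for all }j\in I}}x_{i_1}x_{i_2}\cdots x_{i_n}.
\]
The power sums are $p_k=x_1^k+x_2^k+\cdots$ for $k\in\PP$, and
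$p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots p_{\lambda_m}$ for a partition
$\lambda=(\lambda_1,\ldots,\lambda_m)$. We use nothing about these series beyond
their definitions.

\begin{definition}
The \emph{Redei--Berge symmetric function} of a digraph $D=(V,A)$ with $n$
vertices is
\[
U_D=\sum_{w\text{ is a }V\text{-listing}}L_{\Des(w,D),\,n}.
\]
\end{definition}

The name comes from \cite{GS}. The series had appeared earlier in the work of
Chow \cite{Chow}, as a specialization of the path-cycle symmetric function of
$\Dbar$, and in that of Wiseman \cite{Wiseman}.

\subsection{Cycles}

\begin{definition}
A \emph{cycle} in a finite set $V$ is a nonempty tuple $(v_1,\ldots,v_k)$ of
distinct elements of $V$, taken up to cyclic rotation. We write it as
$\gamma=(v_1,\ldots,v_k)_\sim$ and set
\begin{gather*}
\ell(\gamma)=k,\qquad V(\gamma)=\{v_1,\ldots,v_k\},\\
\CArcs\gamma=\{(v_1,v_2),\ \ldots,\ (v_{k-1},v_k),\ (v_k,v_1)\}.
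\end{gather*}
The \emph{reversal} of $\gamma$ is $(v_k,\ldots,v_1)_\sim$. We call $\gamma$
\emph{nontrivial} if $k>1$. For a digraph $D=(V,A)$, we call $\gamma$ a
\emph{$D$-cycle} if $\CArcs\gamma\subseteq A$.
\end{definition}

Let $\Sym_V$ be the set of permutations of $V$. For $\sigma\in\Sym_V$, let
$\Cycs\sigma$ be the set of its cycles, fixed points included, and let
$\type\sigma$ be the partition formed by their lengths.

\begin{definition}
For a digraph $D=(V,A)$, put
\begin{align*}
\Sym_V(D)&=\{\sigma\in\Sym_V\mid\text{every nontrivial }\gamma\in\Cycs\sigma
\text{ is a }D\text{-cycle}\},\\
\Sym_V(D,\Dbar)&=\{\sigma\in\Sym_V\mid\text{every }\gamma\in\Cycs\sigma
\text{ is a }D\text{-cycle or a }\Dbar\text{-cycle}\}.
\end{align*}
\end{definition}

\subsection{Formulas for $U_D$}

The main theorem of \cite{GS} reads as follows. We prove it in
Section~\ref{sec.main}.

\begin{theorem}[{\cite[Theorem 1.31]{GS}}]\label{thm.main}
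Let $D=(V,A)$ be a digraph. For $\sigma\in\Sym_V$, let $\varphi(\sigma)$ be the
sum of $\ell(\gamma)-1$ over all $D$-cycles $\gamma\in\Cycs\sigma$. Then
\[
U_D=\sum_{\sigma\in\Sym_V(D,\Dbar)}(-1)^{\varphi(\sigma)}p_{\type\sigma}.
\]
\end{theorem}

\begin{example}
Take $V=[3]$ and $A=\{(1,2),(2,1),(2,3)\}$. The six listings give
\[
U_D=L_{\varnothing,3}+2L_{\{1\},3}+2L_{\{2\},3}+L_{\{1,2\},3}=p_1^3 .
\]
The only nontrivial $D$-cycle is $(1,2)_\sim$, and the only nontrivial
$\Dbar$-cycle is $(1,3)_\sim$. So the right side of Theorem~\ref{thm.main} is
$p_1^3-p_2p_1+p_2p_1$.
\end{example}

Two further theorems of \cite{GS} remove the signs in special cases. They are
derived in Section~\ref{sec.special}. A \emph{tournament} is a loopless digraph
containing exactly one of the arcs $(u,v)$ and $(v,u)$ whenever $u\ne v$.

\begin{theorem}[{\cite[Theorem 1.39]{GS}}]\label{thm.tour}
Let $D=(V,A)$ be a tournament, and let $\psi(\sigma)$ count the nontrivial
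cycles of $\sigma$. Then
\[
U_D=\sum_{\substack{\sigma\in\Sym_V(D);\\ \sigma\text{ has no cycle of even length}}}
2^{\psi(\sigma)}p_{\type\sigma}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.41]{GS}}]\label{thm.risky}
Let $D=(V,A)$ be a digraph with no $D$-cycle of length $2$. Call a cycle
\emph{risky} if it has even length and it or its reversal is a $D$-cycle. Then
\[
U_D=\sum_{\substack{\sigma\in\Sym_V(D,\Dbar);\\ \sigma\text{ has no risky cycle}}}
p_{\type\sigma}.
\]
In particular, $U_D$ is a polynomial in the $p_k$ with nonnegative integer
coefficients.
\end{theorem}

\subsection{Earlier proofs}

We know of three proofs of Theorem~\ref{thm.main}.

\begin{itemize}
\item Grinberg and Stanley \cite[Section 2]{GS} apply inclusion--exclusion over
the sets of arcs that form disjoint paths. They count the listings and the
permutations containing such a set, factor the resulting sums over the fibers of
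a map $V\to\PP$, and evaluate a second alternating sum cycle by cycle.

\item Irving and Omar \cite[Corollary 14]{IO} write the generating function for
walks as a quotient of determinants, by Sylvester's identity. They then apply
Jacobi's identity $\det\exp=\exp\operatorname{tr}$ and extract a squarefree
coefficient.

\item Mitrovi\'c \cite[Section 3]{Mit} lifts $U_D$ to noncommuting variables and
proves a deletion--contraction recurrence for the lift. He checks by a case
analysis that the lifted right side obeys the same recurrence, and compares the
two sides for digraphs without arcs.
\end{itemize}

The proof below has two steps. A telescoping sum, used twice, turns listings
into permutations (Proposition~\ref{prop.key}). That proposition, applied once
for each map $V\to\PP$, then gives the theorem. There are no subsets of arcs,
contracted digraphs or auxiliary generating functions, and the two sides are
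never computed separately for a special class of digraphs.

Only the argument is offered as new, and several of its ingredients are known.
The case $x=(1,0,0,\ldots)$ of Theorem~\ref{thm.main}, which counts Hamiltonian
paths, predates \cite{GS}. Wiseman \cite{Wiseman} locates it in Lass's paper
\cite[Theorem 4.1]{Lass}, where it is attributed to Berge. (We rely on
\cite{Wiseman} and \cite{IO} for the contents of \cite{Lass}, and have not
compared our argument with the one given there.) Proposition~\ref{prop.key} is
the weighted form of that case. Lemma~\ref{lem.tel} is a weighted form of the
cancellation behind the reciprocity theorem of Carlitz, Scoville and Vaughan
\cite[Theorem 7.3]{CSV}; see the involution in \cite[Section 5]{Wiseman}.
Closing the tail of a listing into a cycle is the idea of Foata's fundamental
transformation \cite[Chapter 10]{Lothaire}, which Wiseman adapted to acyclic $D$
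in \cite[Theorem 2.1]{Wiseman}. Finally, the expansion of $U_D$ over maps
$V\to\PP$ is taken from \cite{GS}, and the fact that a map monotone around a
cycle is constant is used to similar effect in \cite[Lemma 3.1]{Wiseman}.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

\subsection{Weights of words and cycles}

We treat tuples of elements of $V$ as words, and write concatenation as
juxtaposition. Words may be empty and may repeat letters. A sum over
``$a=yz$'' runs over all ways to cut the word $a$ into a prefix $y$ and a suffix
$z$, either of which may be empty.

Fix an element $s_e$ of a commutative ring for each $e\in V\times V$, and put
$t_e=s_e-1$. For a word $w=w_1\cdots w_m$ and a cycle $\gamma$, define
\begin{gather*}
s(w)=\prod_{j\in[m-1]}s_{(w_j,w_{j+1})},\qquad
t(w)=\prod_{j\in[m-1]}t_{(w_j,w_{j+1})},\\
c(\gamma)=\prod_{e\in\CArcs\gamma}s_e-\prod_{e\in\CArcs\gamma}t_e .
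\end{gather*}
Thus $s(w)=t(w)=1$ if $m\le1$.

\subsection{A telescoping sum}

\begin{lemma}\label{lem.tel}
For every word $a$ and every letter $v$,
\begin{equation}\label{eq.path}
s(av)=\sum_{a=yz}s(y)\,t(zv).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_m$ be the pairs of consecutive letters of $av$, from left to
right, and put $T_j=s_{e_1}\cdots s_{e_j}\,t_{e_{j+1}}\cdots t_{e_m}$ for
$0\le j\le m$. The addend with $y$ empty is $T_0$. The addend in which $y$ has
length $j\ge1$ is $s_{e_1}\cdots s_{e_{j-1}}\,t_{e_{j+1}}\cdots t_{e_m}$, which
equals $T_j-T_{j-1}$ because $s_{e_j}-t_{e_j}=1$. So the sum is $T_m=s(av)$.
\end{proof}

Now let $\gamma=(vb)_\sim$ be a cycle through $v$, so that
$c(\gamma)=s(vbv)-t(vbv)$. Take $a=vb$ in \eqref{eq.path}. The addend with $y$
empty is $t(vbv)$, and all other addends have $y=vr$ with $b=rz$. Hence
\begin{equation}\label{eq.cycle}
c\bigl((vb)_\sim\bigr)=\sum_{b=rz}s(vr)\,t(zv).
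\end{equation}

\subsection{From listings to permutations}

\begin{proposition}\label{prop.key}
For every finite set $V$ and all weights $s_e$,
\[
\sum_{w\text{ is a }V\text{-listing}}s(w)
=\sum_{\sigma\in\Sym_V}\ \prod_{\gamma\in\Cycs\sigma}c(\gamma).
\]
\end{proposition}

\begin{proof}
Call the left side $h(V)$. We induct on $|V|$; for $V=\varnothing$ both sides
are $1$. Otherwise, fix $v\in V$ and consider
\[
S=\sum_{(y,z,r)}s(y)\,t(zv)\,s(vr),
\]
summed over all triples of words that together contain each element of
$V\setminus\{v\}$ exactly once.

First collect the addends with given $a=yz$ and $r$. By \eqref{eq.path}, they
add up to $s(av)\,s(vr)=s(avr)$. Each $V$-listing has the form $avr$ for exactly
one pair $(a,r)$, so $S=h(V)$.

Next collect the addends with given $y$ and $b=rz$. By \eqref{eq.cycle}, they
add up to $s(y)\,c\bigl((vb)_\sim\bigr)$. Each cycle $\gamma$ through $v$ has
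the form $(vb)_\sim$ for exactly one $b$, and $y$ then runs over the listings of
$V\setminus V(\gamma)$. Therefore
\[
h(V)=S=\sum_{\gamma\text{ is a cycle through }v}c(\gamma)\,
h\bigl(V\setminus V(\gamma)\bigr).
\]
A permutation of $V$ amounts to a cycle $\gamma$ through $v$ together with a
permutation of $V\setminus V(\gamma)$. So the induction hypothesis, applied to
each $V\setminus V(\gamma)$, completes the proof.
\end{proof}

\begin{example}
For $V=\{u,v\}$, the letter $u$ lies in $y$, in $z$ or in $r$, so
$S=1+t_{(u,v)}+s_{(v,u)}$. The first grouping joins the first two addends and
gives $s(uv)+s(vu)$. The second joins the last two and gives
$c\bigl((v)_\sim\bigr)+c\bigl((v,u)_\sim\bigr)$.
\end{example}

\subsection{The proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For each map $f:V\to\PP$, put $x_f=\prod_{v\in V}x_{f(v)}$ and define weights
\begin{equation}\label{eq.weights}
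s^f_{(u,v)}=
\begin{cases}
1,&\text{if }f(u)<f(v);\\
s_{(u,v)},&\text{if }f(u)=f(v);\\
0,&\text{if }f(u)>f(v),
\end{cases}
\qquad\text{where}\quad
s_e=\begin{cases}0,&\text{if }e\in A;\\ 1,&\text{if }e\notin A.\end{cases}
\end{equation}
Let $t^f$ and $c^f$ be formed from $s^f$ as $t$ and $c$ are from $s$.

For a $V$-listing $w$, the product $s^f(w)$ is $1$ if
$f(w_1)\le\cdots\le f(w_n)$ with strict inequality at each $D$-descent, and is
$0$ otherwise. Substituting $i_j=f(w_j)$ in the definition of $L_{I,n}$ thus
gives $L_{\Des(w,D),\,n}=\sum_f s^f(w)\,x_f$. Sum over $w$ and apply
Proposition~\ref{prop.key} to each $s^f$:
\[
U_D=\sum_{\sigma\in\Sym_V}\ \sum_{f:V\to\PP}x_f
\prod_{\gamma\in\Cycs\sigma}c^f(\gamma).
\]

If $f$ is not constant on $V(\gamma)$, then it falls along some arc of $\gamma$
and rises along another. The first arc has $s^f_e=0$ and the second has
$t^f_e=0$, so $c^f(\gamma)=0$. If $f$ is constant on $V(\gamma)$, then
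$c^f(\gamma)=c(\gamma)$. So only the maps $f$ that are constant on each cycle of
$\sigma$ contribute. Choosing the value on each cycle independently, we obtain
\begin{equation}\label{eq.product}
U_D=\sum_{\sigma\in\Sym_V}\ \prod_{\gamma\in\Cycs\sigma}
\Bigl(c(\gamma)\sum_{i\in\PP}x_i^{\ell(\gamma)}\Bigr)
=\sum_{\sigma\in\Sym_V}\ \prod_{\gamma\in\Cycs\sigma}c(\gamma)\,p_{\ell(\gamma)}.
\end{equation}

Finally, $(s_e,t_e)$ is $(0,-1)$ for $e\in A$ and $(1,0)$ for $e\notin A$. Hence
\begin{equation}\label{eq.sign}
c(\gamma)=
\begin{cases}
(-1)^{\ell(\gamma)-1},&\text{if }\gamma\text{ is a }D\text{-cycle};\\
1,&\text{if }\gamma\text{ is a }\Dbar\text{-cycle};\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The addend of $\sigma$ in \eqref{eq.product} is therefore
$(-1)^{\varphi(\sigma)}p_{\type\sigma}$ if $\sigma\in\Sym_V(D,\Dbar)$, and $0$
if not.
\end{proof}

\begin{remark}
Up to \eqref{eq.product}, each map $f$ was treated separately. If $V=[n]$, we may
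therefore read $x_f$ as the word $x_{f(1)}\cdots x_{f(n)}$ in noncommuting
variables. The same argument then gives Mitrovi\'c's version of
Theorem~\ref{thm.main} \cite[Section 3]{Mit}.
\end{remark}

\section{Proofs of Theorems \ref{thm.tour} and \ref{thm.risky}}\label{sec.special}

As in \cite{GS}, both theorems come from reversing cycles. Let $g$ be any
integer-valued function on cycles. For nonempty $B\subseteq V$, let $g[B]$ be the
sum of $g(\gamma)$ over the cycles with $V(\gamma)=B$. Sorting permutations by
their orbits gives
\begin{equation}\label{eq.blocks}
\sum_{\sigma\in\Sym_V}\ \prod_{\gamma\in\Cycs\sigma}g(\gamma)\,p_{\ell(\gamma)}
=\sum_{\pi\text{ is a set partition of }V}\ \prod_{B\in\pi}g[B]\,p_{|B|}.
\end{equation}
By \eqref{eq.product}, this sum equals $U_D$ as soon as $g[B]=c[B]$ for all $B$.
Let $d_B$ and $\overline d_B$ be the numbers of $D$-cycles and of $\Dbar$-cycles
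with $V(\gamma)=B$. By \eqref{eq.sign},
\[
c[B]=\overline d_B+(-1)^{|B|-1}d_B .
\]

\begin{proof}[Proof of Theorem \ref{thm.tour}]
The claimed expression is the left side of \eqref{eq.blocks} for the function $g$
that is $1$ on cycles of length $1$, is $2$ on nontrivial $D$-cycles of odd
length, and is $0$ elsewhere. If $|B|=1$, then $c[B]=1=g[B]$. If $|B|>1$, then
reversal is a bijection between the $D$-cycles and the $\Dbar$-cycles on $B$. So
$c[B]$ is $2d_B$ for odd $|B|$ and $0$ for even $|B|$, and again $c[B]=g[B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.risky}]
Here we take $g$ to be $1$ on those $D$-cycles and $\Dbar$-cycles that are not
risky, and $0$ elsewhere. If $|B|$ is odd, then no cycle on $B$ is risky, and
$g[B]=\overline d_B+d_B=c[B]$. Let $|B|$ be even. All $D$-cycles on $B$ are
risky. Their reversals are $\Dbar$-cycles, since $D$ has no $2$-cycles, and these
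$d_B$ reversals are exactly the risky $\Dbar$-cycles on $B$. So
$g[B]=\overline d_B-d_B=c[B]$.
\end{proof}

\section{The multiparameter deformation}

Let $V$ be an $n$-element set. As in Section~\ref{sec.main}, let $s_e=t_e+1$ be
arbitrary elements of a commutative ring, for $e\in V\times V$. Grinberg and
Stanley \cite[Section 9]{GS} define
\[
\widetilde U_t=\sum_{w\text{ is a }V\text{-listing}}\ \sum_{i_1\le\cdots\le i_n}
\Biggl(\prod_{\substack{j\in[n-1];\\ i_j=i_{j+1}}}s_{(w_j,w_{j+1})}\Biggr)
x_{i_1}\cdots x_{i_n}
\]
and indicate how to extend Theorem~\ref{thm.main} to this series. Our proof
already contains the extension.

\begin{theorem}[{\cite[Theorem 9.3]{GS}}]
We have
\[
\widetilde U_t=\sum_{\sigma\in\Sym_V}\Biggl(\prod_{\gamma\in\Cycs\sigma}
\Bigl(\prod_{e\in\CArcs\gamma}s_e-\prod_{e\in\CArcs\gamma}t_e\Bigr)\Biggr)
p_{\type\sigma}.
\]
\end{theorem}

\begin{proof}
Define $s^f$ by \eqref{eq.weights}, now using the given $s_e$. Substituting
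$i_j=f(w_j)$ gives $\widetilde U_t=\sum_w\sum_f s^f(w)\,x_f$. The passage from
this double sum to \eqref{eq.product} did not use the values of the $s_e$. So
\eqref{eq.product} holds with $\widetilde U_t$ in place of $U_D$, which is the
claim.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CSV}
L.~Carlitz, R.~Scoville and T.~Vaughan, \emph{Enumeration of pairs of sequences
by rises, falls and levels}, Manuscripta Math. \textbf{19} (1976), 211--243.

\bibitem{Chow}
T.~Y.~Chow, \emph{The path-cycle symmetric function of a digraph}, Adv. Math.
\textbf{118} (1996), 71--98.

\bibitem{GS}
D.~Grinberg and R.~P.~Stanley, \emph{The Redei--Berge symmetric function of a
directed graph}, arXiv:2307.05569, version of July 2023.

\bibitem{IO}
J.~Irving and M.~Omar, \emph{Revisiting the R\'edei--Berge symmetric functions
via matrix algebra}, Electron. J. Combin. \textbf{32}(4) (2025), P4.43.
Numbering as in arXiv:2412.10572.

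\bibitem{Lass}
B.~Lass, \emph{Variations sur le th\`eme $E+\overline E=XY$}, Adv. in Appl.
Math. \textbf{29} (2002), 215--242.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{Mit}
S.~Mitrovi\'c, \emph{The Redei--Berge function in noncommuting variables},
arXiv:2504.20968.

\bibitem{Wiseman}
G.~Wiseman, \emph{Enumeration of paths and cycles and $e$-coefficients of
incomparability graphs}, arXiv:0709.0430.

\end{thebibliography}

\end{document}
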